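\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\spn}{sp}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cS{{\mathcal S}}
\def\cQ{{\mathcal Q}}
\def\cP{{\mathcal P}}
\def\E{{\mathbb E}}

\title{A Short Proof of the Dynamic Programming Upper Bound\\ on the Capacity of Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huleihel, Sabag, Permuter, Kashyap and Shamai showed that the dual capacity upper bound of a unifilar finite-state channel (FSC), with a test distribution defined on a $Q$-graph, is the optimal average reward of a dynamic program (DP). We give a short, elementary proof of this result under its original hypotheses. The proof rests on one estimate: a change of initial state alters the total reward of any input word by at most a constant $K$. Repeating a best word then shows, in a single step, that the multi-letter limit exists, is independent of the initial state, and equals the value of the DP. It also shows that the $n$-letter expression is within $K/n$ of that value. The companion bound stated for input-driven FSCs turns out to be false; we give a counterexample and prove a corrected version by the same argument. Finally, we recover the bound $\log_2(3/2)$ for the trapdoor channel from a telescoping sum.
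\end{abstract}

\begin{IEEEkeywords}
Channel capacity, dual capacity bound, dynamic programming (DP), finite-state channels (FSCs), span contraction.
\end{IEEEkeywords}

\section{Introduction}
A finite-state channel (FSC) carries its memory in a state with finitely many values, which, together with the input, governs the output and the next state. Its capacity is in general known only as a limit of $n$-letter optimization problems \cite{Gallager}, so bounds that can be evaluated are valuable.

Such bounds were obtained by Huleihel, Sabag, Permuter, Kashyap and Shamai \cite{HSPKS}. They applied the dual capacity technique \cite{Topsoe} with test distributions generated by a finite labeled graph, the $Q$-graph of \cite{SPP}. Their main result \cite[Theorems 3 and 4]{HSPKS} states that, for a unifilar FSC, the resulting multi-letter bound converges to the optimal average reward of a dynamic program (DP). For the trapdoor channel, this lowered the best upper bound then known from $0.661$ to $\log_2(3/2)\approx0.585$ bits per channel use.

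The proof in \cite[Appendices A and C]{HSPKS} handles three questions separately. Convergence is proved for the worst initial state, by super-additivity and Fekete's lemma. Independence of the initial state is proved by adapting two theorems of Gallager, with auxiliary estimates on conditional relative entropies. A third argument exchanges the limit and the maximization.

We answer all three questions together. The total reward of an input word, viewed as a function of the initial state, has a range of length at most $K$, whatever the length of the word. Let $J_n$ be the best total reward in $n$ steps. Then no block of $n$ inputs ever earns more than $J_n+K$, and a best block always earns at least $J_n-K$. The optimal average reward is therefore within $K/n$ of $J_n/n$, for every $n$. The complete proof is Appendix~\ref{app:main}.

An analogous result for input-driven FSCs is stated in \cite[Theorems 5 and 6]{HSPKS}. That capacity bound cannot be proved, because it fails for a two-state channel. We identify the faulty step and prove a corrected statement.

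Section~\ref{sec:model} fixes the model. Section~\ref{sec:dual} recalls the dual bound and relates our results to earlier work. Section~\ref{sec:dp} states the theorems, Section~\ref{sec:example} treats the trapdoor channel, and Section~\ref{sec:conclusion} concludes. The proofs are collected in the appendices.

\section{Notation and Model Definition}\label{sec:model}
\subsection{Notation}
Logarithms are to base $2$, $H_2$ is the binary entropy function, and $D(\cdot\|\cdot)$ is relative entropy. The set of probability mass functions (pmfs) on a finite set $\mathcal A$ is $\cP(\mathcal A)$, and $e_a$ is the point mass at $a$. We treat pmfs as row vectors and real functions as column vectors. The \emph{span} of a vector $c$ is $\spn(c)=\max_a c(a)-\min_a c(a)$. A \emph{word} is a finite input sequence $w=x^n=(x_1,\dots,x_n)$. Its length is $|w|$, and $uw$ is the concatenation of $u$ and $w$.

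\subsection{FSCs}
An FSC has finite input, output and state alphabets $\cX,\cY,\cS$ and a kernel $W(s',y|x,s)$, whose output marginal we write as $W(y|x,s)$. There is no feedback, and
\[
P(s^n,y^n|x^n,s_0)=\prod_{t=1}^n W(s_t,y_t|x_t,s_{t-1}).
\]
The channel is \emph{unifilar} if $s_t$ is a fixed function of $(x_t,y_t,s_{t-1})$. It is \emph{input-driven} if $W(s',y|x,s)=W(s'|x,s)W(y|x,s)$.

For every $s_0$, Fano's inequality bounds the capacity by
\begin{equation}\label{eq:fano}
\mathsf C\le\liminf_{n\to\infty}\frac1n\max_{P(x^n)}I(X^n;Y^n|S_0=s_0).
\end{equation}
Equality holds if the channel is \emph{indecomposable}, that is, if for some $N$ every word of length $N$ has a final state that is reachable from all initial states \cite[Ch.~4.6]{Gallager}. We need equality only for the counterexample.

\section{Main Result via Dual Capacity Formula}\label{sec:dual}
\subsection{Dual capacity upper bound}
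Let $A,B$ be finite random variables and let $R$ be a positive pmf on the alphabet of $B$. Splitting the logarithm gives the identity \cite{Topsoe}
\begin{equation}\label{eq:topsoe}
\sum_a P_A(a)\,D(P_{B|A=a}\|R)=I(A;B)+D(P_B\|R).
\end{equation}
In particular, $I(A;B)\le\max_a D(P_{B|A=a}\|R)$.

\subsection{The $Q$-graph}
A $Q$-graph is specified by a finite set of nodes $\cQ$ and a map $\phi:\cQ\times\cY\to\cQ$. The outputs drive a walk $q_t=\phi(q_{t-1},y_t)$. A \emph{graph-based test distribution} attaches a pmf $R(\cdot|q)$ on $\cY$ to each node and sets $R_{q_0}(y^n)=\prod_{t=1}^nR(y_t|q_{t-1})$. As in \cite{HSPKS}, we assume throughout that all $R(y|q)$ are positive. For a pair $v=(s,q)$ and a word $w$ of length $n$, put
\[
D_w(v)=D\big(P_{Y^n|X^n=w,S_0=s}\,\big\|\,R_q\big).
\]
By \eqref{eq:fano} and \eqref{eq:topsoe}, for every $v$,
\begin{equation}\label{eq:dual}
\mathsf C\le\liminf_{n\to\infty}\frac1n\max_{|w|=n}D_w(v).
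\end{equation}

For a fixed input sequence, $V_t=(S_t,Q_t)$ is a Markov chain. Its transition matrix under the input $x$ is
\[
P_x\big((s,q),(s',q')\big)=\sum_{y:\,\phi(q,y)=q'}W(s',y|x,s).
\]
We write $P_w=P_{x_1}\cdots P_{x_n}$ for $w=x^n$, the empty word giving the identity matrix. We also put
\[
r_x(s,q)=D\big(W(\cdot|x,s)\,\|\,R(\cdot|q)\big),\qquad M=\max_{x,v}r_x(v)<\infty .
\]

\subsection{Summary of main results}
The paper contains the following.
\begin{itemize}
\item Theorems~\ref{th:bound} and~\ref{th:dp} are \cite[Theorems 3 and 4]{HSPKS}, with an explicit error bound added. Their joint proof is our main contribution.
\item Proposition~\ref{prop:counter} disproves the bound for input-driven FSCs, and Theorem~\ref{th:general} replaces it.
\item Theorem~\ref{th:trapdoor} is the trapdoor bound \cite[Theorem 7]{HSPKS}, proved without a Bellman equation.
\end{itemize}

The individual tools are classical. That a positive column contracts the span goes back to Markov and Doeblin; see \cite{Seneta}. White \cite{White} used it for average-reward DP with an observed state, and it also underlies Gallager's treatment of indecomposability. Periodic repetition of a best word is already used in \cite[Appendix C]{HSPKS}. Our point is that the contraction, applied directly to the total reward of a word, makes that repetition sufficient by itself.

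The DP of \cite{HSPKS} is a Markov decision process with an unobserved state. For partially observed processes, bounded relative values are studied in \cite{Platzman,FAM}, and near-optimal finite-state controllers in \cite{YB}. The existence of a long-run value in general is a theorem of Rosenberg, Solan and Vieille \cite{RSV}. Closest to our setting, Chatterjee, Lurie, Saona and Ziliotto \cite{CLSZ} prove that ergodic blind stochastic games have a value that can be approximated and does not depend on the initial belief. Their result would give the qualitative DP assertions of Theorems~\ref{th:bound} and~\ref{th:dp}. Its proof, which covers two players, reduces the game to a finite one with doubly exponentially many states. We use none of these results.

For channels with feedback, the dual bound is formulated as a decision process in \cite{HSAP}, from which we take the posterior-based reward of Section~\ref{sec:input}. Varshney \cite{Varshney} gives a short telescoping proof of the feedback bound when a potential satisfying the Bellman inequalities is supplied. The theorems considered here assume no such potential.

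\section{Upper Bounds via DP}\label{sec:dp}
\subsection{Deterministic DP}\label{sec:dpdef}
Our DPs have a state set $\mathcal Z$, the action set $\cX$, an evolution $z_t=F(z_{t-1},x_t)$ and a bounded reward $g(z,x)$. Starting from $z_0=z$, the total reward of a word, the best $n$-step reward and the optimal average reward are
\[
G_{x^n}(z)=\sum_{t=1}^n g(z_{t-1},x_t),\qquad
J_n(z)=\max_{|w|=n}G_w(z),\qquad
\rho^*(z)=\sup_{x_1,x_2,\dots}\,\liminf_{n\to\infty}\frac1nG_{x^n}(z).
\]

\subsection{A DP formulation for unifilar FSCs}
The hypothesis of \cite{HSPKS} reads as follows in matrix form.

\begin{definition}[{\cite[Definition 2]{HSPKS}}]\label{def:joint}
An FSC and a graph-based test distribution are \emph{jointly indecomposable} if there is an $N\ge1$ such that, for each $u\in\cX^N$, some column $v_u$ of $P_u$ is strictly positive. In that case we put
\[
\delta=\min_{u\in\cX^N}\min_v P_u(v,v_u)>0,\qquad K=\frac{NM}{\delta}.
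\]
\end{definition}

\begin{theorem}\label{th:bound}
Let a unifilar FSC and a positive graph-based test distribution be jointly indecomposable. Then, for every $(s_0,q_0)$,
\begin{equation}\label{eq:main}
\mathsf C\le\lim_{n\to\infty}\max_{x^n}\frac1n\sum_{t=1}^n\sum_{s,q}z_{t-1}(s,q)\,D\big(W(\cdot|x_t,s)\,\|\,R(\cdot|q)\big),
\end{equation}
where $z_t$ is the law of $(S_t,Q_t)$ given $(x^t,s_0,q_0)$. The limit exists and does not depend on $(s_0,q_0)$.
\end{theorem}

Since $V_t$ is a Markov chain, $z_t=z_{t-1}P_{x_t}$. The maximum in \eqref{eq:main} is therefore $J_n(e_{(s_0,q_0)})/n$ for the DP
\begin{equation}\label{eq:dp}
\mathcal Z=\cP(\cS\times\cQ),\qquad F(z,x)=zP_x,\qquad g(z,x)=z\,r_x .
\end{equation}

\begin{theorem}[DP formulation of the upper bound]\label{th:dp}
Under the hypotheses of Theorem~\ref{th:bound}, the optimal average reward of \eqref{eq:dp} is a constant $\rho^*$, equal to the limit in \eqref{eq:main}. Thus $\mathsf C\le\rho^*$. Moreover,
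\begin{equation}\label{eq:rate}
\Big|\frac1nJ_n(z)-\rho^*\Big|\le\frac Kn\qquad\text{for all $n\ge1$ and $z\in\mathcal Z$.}
\end{equation}
\end{theorem}

Both theorems are proved in Appendix~\ref{app:main}.

\begin{remark}
In \cite{HSPKS}, the value $\rho^*$ is certified by exhibiting a bounded solution of the Bellman equation. By a standard argument, \eqref{eq:rate} implies that such a solution always exists. Put $h(z)=\limsup_n\,(J_n(z)-n\rho^*)$, so that $|h|\le K$. Subtract $n\rho^*$ from both sides of $J_{n+1}(z)=\max_x\{zr_x+J_n(zP_x)\}$. An upper limit commutes with a finite maximum, so $\rho^*+h(z)=\max_x\{zr_x+h(zP_x)\}$.
\end{remark}

\subsection{A DP formulation for input-driven FSCs}\label{sec:input}
Let $\beta_t$ and $\gamma_t$ be the $\cQ$- and $\cS$-marginals of $z_t$. For a jointly indecomposable pair with an input-driven channel, \cite[Theorem 5]{HSPKS} asserts that $\mathsf C$ is at most
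\begin{equation}\label{eq:false}
\lim_{n\to\infty}\max_{x^n}\frac1n\sum_{t=1}^n\sum_q\beta_{t-1}(q)\,D\Big(\sum_s\gamma_{t-1}(s)W(\cdot|x_t,s)\,\Big\|\,R(\cdot|q)\Big).
\end{equation}
A degenerate Gilbert--Elliott channel \cite{MB} shows that this is not so.

\begin{proposition}\label{prop:counter}
Let $Y_t=X_t\oplus S_{t-1}$, where the binary state flips at each step with probability $p\in(0,\frac12)$, independently of the input and the past. Take the one-node $Q$-graph with $R$ uniform. The channel is input-driven and the pair is jointly indecomposable, but \eqref{eq:false} equals $0$ while $\mathsf C=1-H_2(p)>0$.
\end{proposition}

The error is in step (c) of \cite[Appendix B]{HSPKS}, which replaces the law of the state given past inputs and outputs by its law given past inputs alone. Even in an input-driven channel, the outputs can reveal the state. The examples in \cite{HSPKS} are all unifilar, so this error does not affect them.

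The remedy is to keep the posterior. For $\pi\in\cP(\cS)$, let $W_\pi(s',y|x)=\sum_s\pi(s)W(s',y|x,s)$, with output marginal $W_\pi(y|x)$. The DP state is now a finitely supported probability measure $\mu$ on $\cP(\cS)\times\cQ$, and the reward is
\begin{equation}\label{eq:dp2}
\hat g(\mu,x)=\sum_{(\pi,q)}\mu(\pi,q)\,D\big(W_\pi(\cdot|x)\,\|\,R(\cdot|q)\big).
\end{equation}
The evolution is Bayes' rule. Under the action $x$, for each $y$ with $W_\pi(y|x)>0$, a fraction $W_\pi(y|x)$ of the mass at $(\pi,q)$ moves to $(\pi',\phi(q,y))$, where $\pi'(s')=W_\pi(s',y|x)/W_\pi(y|x)$.

\begin{theorem}\label{th:general}
Let an arbitrary FSC and a positive graph-based test distribution be jointly indecomposable, and put $L=\log|\cS|$. The optimal average reward of the DP \eqref{eq:dp2} is a constant $\hat\rho$, and for all $n\ge1$ and all $v$,
\[
\Big|\frac1n\max_{|w|=n}D_w(v)-\hat\rho\Big|\le\frac{\hat K}{n},\qquad\text{where }\hat K=\frac{NM+L}{\delta}+L .
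\]
Furthermore, $\mathsf C\le\hat\rho\le\rho^*$, where $\rho^*$ is the optimal average reward of \eqref{eq:dp}.
\end{theorem}

Both results are proved in Appendix~\ref{app:input}. In particular, the finite-dimensional DP \eqref{eq:dp} gives a valid bound without unifilarity. Suppose that $S_t$ is independent of $Y^t$ for every fixed input sequence and initial state, as happens when $s_t$ is a function of $(x_t,s_{t-1})$. Then the posterior is $\gamma_t$, so $\hat\rho$ equals \eqref{eq:false} and the bound of \cite{HSPKS} is recovered.

\section{Example: The Trapdoor Channel}\label{sec:example}
In the binary trapdoor channel, a fair coin decides whether $(Y_t,S_t)$ is $(x_t,S_{t-1})$ or $(S_{t-1},x_t)$. The channel is unifilar, since $S_t=x_t\oplus Y_t\oplus S_{t-1}$. We use the test distribution found in \cite{HSPKS}: $Q_t=Y_t$, with $R(y|q)=\frac23$ if $y=q$ and $R(y|q)=\frac13$ otherwise.

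\begin{theorem}\label{th:trapdoor}
For every word $w$ and every initial pair $v$, we have $\big|D_w(v)-|w|\log\frac32\big|\le1$. Hence $\mathsf C_{\mathrm{trapdoor}}\le\log\frac32$.
\end{theorem}

The proof is in Appendix~\ref{app:trapdoor}. All input sequences earn the same average reward, so no optimization is needed. A smaller, numerically evaluated upper bound of about $0.5765$ has since been obtained through delayed feedback \cite{HSPK}.

\section{Conclusions}\label{sec:conclusion}
The DP form of the dual capacity bound follows from a bound on the span of the total reward and the repetition of a best word. The same two steps give an explicit $O(1/n)$ error. They also cover non-unifilar channels once the DP tracks the posterior of the state. It would be useful to know for which non-unifilar channels this larger DP has a finite-dimensional description.

\appendices
\section{The Upper Bound and Its DP Formulation --- Proof of Theorems \ref{th:bound} and \ref{th:dp}}\label{app:main}

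\begin{lemma}\label{lem:block}
Suppose that a DP as in Section~\ref{sec:dpdef} satisfies $|G_w(z)-G_w(z')|\le B$ for all words $w$ and all states $z,z'$. Then its optimal average reward is a constant $\rho^*$, and $|J_n(z)-n\rho^*|\le B$ for all $n$ and $z$.
\end{lemma}

\begin{proof}
Fix $n$ and $z$, and let $w$ attain $J_n(z)$. From any state, every block of $n$ actions earns at most $J_n(z)+B$, and the block $w$ earns at least $J_n(z)-B$. Cut action sequences into blocks of length $n$; as $g$ is bounded, an incomplete last block does not affect the long-run average. Applying the upper bound to an arbitrary sequence and the lower bound to $www\cdots$ gives
\[
\frac{J_n(z)-B}{n}\le\rho^*(z')\le\frac{J_n(z)+B}{n}\qquad\text{for every }z'.
\]
Hence $J_n(z)/n\to\rho^*(z')$ for all $z,z'$, so $\rho^*(z')$ does not depend on $z'$.
\end{proof}

For the DP \eqref{eq:dp} we have $G_w(z)=z\,c_w$, where $c_{x^n}=\sum_{t=1}^nP_{x^{t-1}}r_{x_t}$. These vectors satisfy
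\begin{equation}\label{eq:cocycle}
0\le c_w(v)\le|w|M,\qquad c_{uw}=c_u+P_uc_w .
\end{equation}

\begin{lemma}\label{lem:span}
Under joint indecomposability, $\spn(c_w)\le K$ for every word $w$.
\end{lemma}

\begin{proof}
Let $|u|=N$. For any vector $c$ and any $v$, the number $(P_uc)(v)-\delta\,c(v_u)$ is a combination of entries of $c$ with nonnegative weights of total $1-\delta$. Hence
\begin{equation}\label{eq:contract}
\spn(P_uc)\le(1-\delta)\spn(c).
\end{equation}
Now use induction on the length. A word of length at most $N$ has span at most $NM\le K$. A longer word has the form $uw$ with $|u|=N$, and \eqref{eq:cocycle} and \eqref{eq:contract} give
\[
\spn(c_{uw})\le NM+(1-\delta)K=K .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:bound} and \ref{th:dp}]
Each $G_w(z)$ is an average of the entries of $c_w$. By Lemma~\ref{lem:span}, Lemma~\ref{lem:block} thus applies with $B=K$. This proves \eqref{eq:rate}, and shows that the limit in \eqref{eq:main} exists and equals $\rho^*$ for every $v=(s_0,q_0)$.

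In a unifilar channel, $(x^n,y^n,s_0)$ determines the states, so $P(y^n|x^n,s_0)=\prod_tW(y_t|x_t,s_{t-1})$. Therefore
\begin{equation}\label{eq:chain}
D_{x^n}(v)=\sum_{t=1}^n\E\log\frac{W(Y_t|x_t,S_{t-1})}{R(Y_t|Q_{t-1})}=\sum_{t=1}^n\E\,r_{x_t}(V_{t-1})=G_{x^n}(e_v),
\end{equation}
and \eqref{eq:dual} gives $\mathsf C\le\lim_nJ_n(e_v)/n=\rho^*$.
\end{proof}

\section{Input-Driven FSCs --- Proof of Proposition \ref{prop:counter} and Theorem \ref{th:general}}\label{app:input}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
The kernel factors as required, and all entries of $P_x$ are positive. So the channel is input-driven and indecomposable, and Definition~\ref{def:joint} holds with $N=1$. The law $\gamma_t$ does not depend on the input and tends to $(\frac12,\frac12)$. The $t$th summand of \eqref{eq:false} is $1-H_2(\gamma_{t-1}(1))$, which tends to $0$.

On the other hand, $H(Y^n|X^n,S_0=s_0)=(n-1)H_2(p)$ for every input law, and uniform inputs give uniform outputs. Equality in \eqref{eq:fano} yields $\mathsf C=1-H_2(p)$.
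\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $\hat G_w(\mu)$ be the total reward of the DP \eqref{eq:dp2}. Started from a point mass at $(\pi,q)$, its state at time $t$ is the law of $(P_{S_t|Y^t},Q_t)$ when $S_0\sim\pi$ and $Q_0=q$. The reward and the evolution are affine in $\mu$, so the chain rule for relative entropy gives
\[
\hat G_w(\mu)=\sum_{(\pi,q)}\mu(\pi,q)\,D\Big(\sum_s\pi(s)P_{Y^n|X^n=w,S_0=s}\,\Big\|\,R_q\Big),\qquad n=|w|.
\]
In particular, $\hat G_w(\mu_v)=D_w(v)$, where $\mu_v$ is the point mass at $(e_s,q)$ for $v=(s,q)$.

Put $\bar\mu(s,q)=\sum_\pi\mu(\pi,q)\pi(s)$. Apply \eqref{eq:topsoe} to each term above, with $A=S_0\sim\pi$ and $B=Y^n$. Since $0\le I(S_0;Y^n)\le L$,
\begin{equation}\label{eq:sandwich}
\bar\mu D_w-L\le\hat G_w(\mu)\le\bar\mu D_w .
\end{equation}
If the word $u$ leads from $\mu_v$ to $\mu$, then $\bar\mu$ is the law of $V_{|u|}$, namely $e_vP_u$. Also $D_{uw}(v)=D_u(v)+\hat G_w(\mu)$. Hence, entrywise,
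\begin{equation}\label{eq:almost}
D_u+P_uD_w-L\le D_{uw}\le D_u+P_uD_w .
\end{equation}
As $D_x=r_x$ for a single letter, the right inequality and \eqref{eq:cocycle} give $0\le D_w\le c_w\le|w|M$ by induction. For $|u|=N$, \eqref{eq:contract} and \eqref{eq:almost} give
\[
\spn(D_{uw})\le NM+L+(1-\delta)\spn(D_w).
\]
Induction on the length, as in Lemma~\ref{lem:span}, yields $\spn(D_w)\le(NM+L)/\delta$.

By \eqref{eq:sandwich}, we now have $|\hat G_w(\mu)-\hat G_w(\mu')|\le\hat K$ for all $w,\mu,\mu'$, and $0\le\hat g\le M$. Lemma~\ref{lem:block} shows that $\hat\rho$ is constant and gives the error bound. Then \eqref{eq:dual} gives $\mathsf C\le\hat\rho$. Finally, Lemmas~\ref{lem:block} and~\ref{lem:span} do not use unifilarity, so $D_w\le c_w$ implies $\hat\rho\le\rho^*$.
\end{proof}

\begin{remark}
The other assertion of \cite[Theorems 5 and 6]{HSPKS} is true: the limit \eqref{eq:false} exists, is independent of the initial pair, and equals the corresponding supremum of lower limits. Indeed, its $t$th summand has the form $\tilde g(z_{t-1},x_t)$. Here $\tilde g$ is H\"older continuous in $z$, because $a\log a$ is H\"older continuous on $[0,1]$ and $R$ is positive. The dual form of \eqref{eq:contract} gives $\|zP_w-z'P_w\|_1\le2(1-\delta)^{\lfloor|w|/N\rfloor}$. So the rewards that one word earns from two initial states differ by geometrically decaying amounts, and Lemma~\ref{lem:block} applies.
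\end{remark}

\section{Trapdoor Channel --- Proof of Theorem \ref{th:trapdoor}}\label{app:trapdoor}
\begin{proof}
Fix $w=x^n$ and $v=(s_0,q_0)$. Put $Y_0=q_0$ and $p_t=\Pr[S_{t-1}\ne x_t]$. Given $S_{t-1}$, the output $Y_t$ is uniform if $S_{t-1}\ne x_t$ and deterministic otherwise. Also $-\log R(y|q)=\log\frac32+\mathbf 1\{y\ne q\}$. The identity \eqref{eq:chain}, which needs only unifilarity, becomes
\[
D_w(v)=n\log\tfrac32+\sum_{t=1}^n\big(\Pr[Y_t\ne Y_{t-1}]-p_t\big).
\]
Let $t\ge2$. The variables $Y_{t-1}$ and $S_{t-1}$ have the same law, and they differ exactly when $S_{t-2}\ne x_{t-1}$. Conditioning on the coin at time $t$,
\[
\Pr[Y_t\ne Y_{t-1}]=\tfrac12\Pr[x_t\ne Y_{t-1}]+\tfrac12\Pr[S_{t-1}\ne Y_{t-1}]=\tfrac12(p_t+p_{t-1}).
\]
The sum therefore telescopes to $\Pr[Y_1\ne q_0]-\frac12(p_1+p_n)$, which lies in $[-1,1]$. The capacity bound follows from \eqref{eq:dual}.
\end{proof}

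\end{document}
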